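# The rate of convergence of the walk on stars algorithm in non-convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the walk on stars, a Monte Carlo method for the Poisson equation with mixed Dirichlet and Neumann conditions. It has two parameters: the width $\epsilon$ of an absorbing layer, and a cut-off radius $r$ which keeps the walk from stalling at concave parts of the Neumann boundary. We prove that the method converges in non-convex domains and that its mean number of steps is $O(\log(1/\epsilon)+\log^{p}(2/\max\{r,h\}))$, where $p=1/\log_2(1+\alpha)$. Here the boundary is either of class $C^{1,\alpha}$, and then $h=0$, or a polyhedral mesh of size $h$ of such a surface. The exponent $p$ is sharp for every $\alpha\in(0,1]$. In particular, the cost is logarithmic in smooth domains and in polytopes. We also bound the bias and the variance of the estimator.

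## 1 Introduction

Random walk methods evaluate the solution of an elliptic equation at a point without a volume mesh, which makes them attractive for complicated geometries. This paper concerns their cost when a part of the boundary is reflecting.

Let $G\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain with outward normal $n$. Let $D\subset\partial G$ be closed and non-empty, and put $N=\partial G\setminus D$. Consider the problem

$$-\Delta u=g\ \text{ in }G,\qquad u=\varphi\ \text{ on }D,\qquad \partial_nu=\psi\ \text{ on }N.\tag{1.1}$$

For $N=\emptyset$ the classical method is Muller's walk on spheres [14], stopped at distance $\epsilon$ from $D$. Motoo [13] proved that it takes $O(\log(1/\epsilon))$ steps on average in convex domains. Binder and Braverman [2] determined its rate in terms of the local geometry of a general domain.

Reflecting boundaries are less well understood. Schemes that discretize the reflection [8, 9, 18] take a number of steps that grows like a power of the inverse accuracy. The mean value formulas of Simonov [17] and of Ermakov and Sipin [7] avoid discretization for flat or convex reflecting boundaries.

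Sawhney, Miller, Gkioulekas and Crane [16] introduced the walk on stars for non-convex domains. It replaces balls by star-shaped regions, whose radius is limited by the distance to the silhouette of $N$. This distance vanishes on concave parts of $N$, so the radius is not allowed to fall below a cut-off $r$, at the price of a bias. The method has been extended and applied in many directions (see e.g. [1, 4, 10, 19]). The evidence that it is as efficient as the walk on spheres is experimental. To our knowledge, no bound on its number of steps in non-convex domains, and no proof that the accumulated bias vanishes with $r$, has been given.

We settle both questions. *First*, we prove (Theorem 3.5) that the number of steps $\varkappa$ satisfies

$$\sup_x\mathbb E_x\varkappa\le C\Lambda,\qquad \Lambda:=\log\frac1\epsilon+\log^p\frac{2}{\max\{r,h\}},\qquad p:=\frac{\log2}{\log(1+\alpha)}.\tag{1.2}$$

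This covers $C^{1,\alpha}$ domains ($h=0$), their polyhedral meshes of size $h$ with $C$ independent of $h$, and all Lipschitz polytopes. The sets $D$ and $\overline N$ may meet. *Second*, we show that the term $\log^p$ is necessary when $N$ has a concave patch (Theorem 3.7). *Third*, we bound the bias and the variance (Theorem 3.6).

The exponent has a simple origin. At distance $\delta$ from the boundary, the walk can make a step of length about $\delta^{1/(1+\alpha)}$. With probability close to $1/2$, this step takes it back to the boundary. To escape from scale $r$ it needs about $\log_{1+\alpha}\log(1/r)$ consecutive successes, and such a run has probability of order $\log^{-p}(1/r)$.

Section 2 contains the assumptions and some geometry. In Section 3 we formulate the algorithm and prove the theorems. Section 4 works out three classes of examples. We do not treat Robin conditions or curved faces meeting at sharp edges.

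## 2 Preliminaries

We write $B(x,t)$ for an open ball, $\mathbb S$ for the unit sphere, $\sigma$ for the uniform probability measure on $\mathbb S$, and $y=(y',y_d)$. Put

$$\delta(x)=\operatorname{dist}(x,\partial G),\qquad\rho(x)=\operatorname{dist}(x,D).$$

A boundary point is *regular* if $\partial G$ has a tangent hyperplane there. The equation and the Neumann condition in (1.1) are understood weakly: $u\in H^1(G)$ and

$$\int_G\nabla u\cdot\nabla v=\int_Ggv+\int_N\psi v\quad\text{for all Lipschitz }v\text{ on }\overline G\text{ vanishing on }D.\tag{2.1}$$

### 2.1 Visibility and star radii

For $x\in\overline G$ and $\omega\in\mathbb S$ let

$$\ell(x,\omega)=\inf\{t>0:x+t\omega\notin G\},\qquad S(x)=\{\omega:\ell(x,\omega)>0\}.$$

The part of $B(x,R)$ *visible* from $x$ is

$$A(x,R)=\{x+t\omega:\ \omega\in\mathbb S,\ 0<t<\ell(x,\omega)\wedge R\}.$$

We call $R$ a *star radius* at $x$ if $A(x,R)$ is a union of connected components of $(G\cap B(x,R))\setminus\{x\}$. Define

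$$s(x)=\inf\{|z-x|:\ z\text{ regular},\ (z-x)\cdot n(z)\le0\},\qquad\inf\emptyset=\infty.$$

Clearly $s\ge\delta$. Every positive $R\le s(x)$ is a star radius. Indeed, $(y-x)\cdot\nabla\mathbf 1_G(y)\le0$ in $B(x,R)$ in the sense of distributions, so $G\cap B(x,R)$ is star-shaped about $x$.

### 2.2 Assumptions

**Assumption 2.1** (Boundary). *There are $\alpha\in(0,1]$, $r_0\in(0,1]$, $h\in[0,r_0]$ and an integer $K\ge\max\{1,\operatorname{diam}G\}$ with the following properties. Each $z\in\partial G$ is the origin of orthonormal coordinates in which*

$$G\cap B(0,r_0)=\{y_d>f(y')\}\cap B(0,r_0),$$

*where $f$ is $K$-Lipschitz on $\mathbb R^{d-1}$, $f(0)=0$, and*

$$|\nabla f(y')|\le K(|y'|+h)^\alpha\quad\text{wherever the gradient exists}.\tag{2.2}$$

*If $h>0$, then $\partial G$ is a finite union of flat faces, and no ball of radius $h$ meets more than $K$ of them.*

A $C^{1,\alpha}$ domain satisfies this with $h=0$, and a Lipschitz polytope with $h=r_0$. Shape-regular, quasi-uniform triangulations of size $h$ that interpolate a fixed $C^{1,\alpha}$ surface satisfy it with $K$ and $r_0$ independent of small $h$.

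**Assumption 2.2** (Dirichlet part). *For all $z\in D$ and $0<t\le r_0$ there is $z^*\in D$ with $|z^*-z|\le t$ and $\partial G\cap B(z^*,t/K)\subset D$.*

This holds, for example, if $D$ is the closure of a Lipschitz subdomain of $\partial G$. The last assumption is needed only for the global error.

**Assumption 2.3** (Solution). *The functions $g$ and $\psi$ are bounded, and (1.1) has a solution $u\in H^1(G)\cap C^\gamma(\overline G)$ for some $\gamma\in(0,1]$.*

See [6] for Hölder regularity of mixed problems. Assumptions 2.1 and 2.2 are in force throughout. The letters $c,C$ denote positive constants depending only on $d,\alpha,K,r_0$. We put $\beta=1/(1+\alpha)$, so that $\beta^{-p}=2$ and $p\ge1$.

### 2.3 Geometry near the boundary

We call the coordinates of Assumption 2.1 the *chart at $z$*, and write $H(y)=y_d-f(y')$. For $y\in\overline G\cap B(0,r_0/2)$, the distance from $y$ to the graph of $f$ equals $\delta(y)$. Hence

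$$H(y)/(2K)\le\delta(y)\le H(y).\tag{2.3}$$

A direction $\omega$ is *upward* if $\omega_d\ge8K|\omega'|$. The set $U$ of upward directions has $\sigma(U)\ge c$. When $y$ moves upward at unit speed, the functions

$$H(y),\qquad y_d-4K|y'|,\qquad(\xi-y)\cdot n(\xi)\tag{2.4}$$

grow at rates at least $1/2$, $1/3$ and $1/(4K)$, respectively. Here $\xi$ is any regular point in $B(0,r_0)$. In particular, an upward ray from a point of $\overline G$ stays in $G$ while it is in $B(0,r_0)$. Thus $\sigma(S(x))\ge c$ for all $x\in\overline G$.

**Lemma 2.1** (Distance to the silhouette). *For $x\in\overline G$,*

$$\delta(x)\le Cs(x)\,(s(x)+h)^\alpha.$$

*Proof.* This is trivial if $s(x)\ge r_0/4$. Otherwise take a regular $z$ with $(z-x)\cdot n(z)\le0$ and $t:=|x-z|<r_0/4$. In the chart at $z$, this inequality reads $x_d\le\nabla f(0)\cdot x'$. By (2.2) and (2.3), $\delta(x)\le x_d-f(x')\le2Kt(t+h)^\alpha$. Let $t$ tend to $s(x)$. ∎

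**Lemma 2.2** (An auxiliary solution). *There are $\gamma_0\in(0,1)$, depending only on $d,K,r_0$, and a function $w\in H^1(G)$ which satisfies (2.1) with $g=\psi=1$ and has $\|w\|_{C^{\gamma_0}(\overline G)}\le C$.*

*Proof.* By Assumption 2.2, the area $|D|$ is at least $c$. Let $w$ be the mean-zero solution of the pure Neumann problem

$$-\Delta w=1,\qquad\partial_nw=1\text{ on }N,\qquad\partial_nw=-(|G|+|N|)/|D|\text{ on }D.$$

These data are compatible and bounded by $C$. The trace and Poincaré constants of $G$ are at most $C$ (see [3] for the latter), so $\|w\|_{H^1}\le C$.

By [15, Proposition 3.6], a weak solution of the Neumann problem in a Lipschitz domain satisfies

$$\|w\|_{C^{\gamma_0}}\le C\big(\|w\|_{L^2}+\|\Delta w\|_\infty+\|\partial_nw\|_\infty\big).$$

That estimate follows from reflection in each chart and the interior De Giorgi–Nash theorem, so its constants depend only on $d,K,r_0$. ∎

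## 3 Walk on stars in non-convex domains

### 3.1 Algorithm

Fix $\epsilon\in(0,1/2]$ and $r\in(0,1]$, and put $\mu=\max\{r,h\}$. A *radius rule* is a Borel function $R$ on $\{x\in\overline G:\rho(x)>\epsilon\}$ such that

$$\min\{\rho,\max\{r,s\}\}\le R\le\rho,\tag{3.1}$$

$$\text{either }R(x)\le r\text{ or }R(x)\text{ is a star radius at }x.\tag{3.2}$$

Note that $R\ge\delta$. One such rule is $R=\min\{\rho,\max\{r,s\}\}$.

The rule of [16] is $\max\{r,\min\{\rho,s_{\rm sil}\}\}$, where $s_{\rm sil}\ge s$ is the distance to the silhouette of $N$. The silhouette is used there to make $\min\{\rho,s_{\rm sil}\}$ a star radius. So this rule satisfies (3.1)–(3.2) for $r\le\epsilon$. Our results hold for every radius rule.

Write $A=A(x,R(x))$ and, for $y\in B(x,R(x))$,

$$\Phi_x(y)=\frac1{\sigma(S(x))\,|\mathbb S|}\int_{|y-x|}^{R(x)}t^{1-d}\,dt.$$

Extend $\Phi_x$ by zero and define

$$J(x)=\int_Ag\,\Phi_x+\int_{N\cap\partial A}\psi\,\Phi_x .$$

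Let $\bar J(x)$ be the same expression with $g=\psi=1$. Since $|\partial G\cap B(x,t)|\le Ct^{d-1}$, we have

$$\bar J(x)\le CR(x),\qquad|J(x)|\le(\|g\|_\infty+\|\psi\|_\infty)\bar J(x).\tag{3.3}$$

**Algorithm 3.1** (Walk on stars [16]).

1. Start with $X_0=x$ and $k=0$.
2. If $\rho(X_k)\le\epsilon$, put $\varkappa=k$ and return $Z=\varphi(\pi)+\sum_{j<\varkappa}\zeta_j$, where $\pi$ is a point of $D$ nearest to $X_\varkappa$.
3. Otherwise draw an estimate $\zeta_k$ of $J(X_k)$ and a direction $\omega_k$ uniform on $S(X_k)$.
4. Put $X_{k+1}=X_k+\big(\ell(X_k,\omega_k)\wedge R(X_k)\big)\omega_k$, increase $k$ by one and go to 2.

With $\mathcal F_k$ the history up to the arrival at $X_k$, we require for some constant $K_1$ that

$$\mathbb E[\zeta_k|\mathcal F_k]=J(X_k),\qquad\mathbb E[\zeta_k^2|\mathcal F_k]\le K_1\bar J(X_k).\tag{3.4}$$

By (3.3), the choice $\zeta_k=J(X_k)$ qualifies. The number of steps does not depend on the $\zeta_k$.

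A step is *blocked* if $\ell(X_k,\omega_k)<R(X_k)$. We often use that a set of directions $E\subset S(X_k)$ has conditional probability at least $\sigma(E)$.

### 3.2 One-step error

The first part of the next theorem is the mean value formula of [16, 17]. We prove it for weak solutions.

**Theorem 3.1** (One-step error). *Let $u\in H^1(G)\cap C^\gamma(\overline G)$ satisfy (2.1) with bounded $g,\psi$. For $\rho(x)>\epsilon$ put*

$$\mathrm{err}(x)=\mathbb E_xu(X_1)+J(x)-u(x).$$

*If $R(x)$ is a star radius, then $\mathrm{err}(x)=0$. In all cases,*

$$|\mathrm{err}(x)|\le C\big(\|u\|_{C^\gamma}+\|g\|_\infty+\|\psi\|_\infty\big)r^\gamma.$$

*Proof.* Let $R=R(x)$ be a star radius and let $0<t<R$. Let $v_t$ be $\Phi_x$ truncated at its value on $\partial B(x,t)$ and multiplied by $\mathbf 1_A$.

The set $A$ is a union of components of $(G\cap B(x,R))\setminus\{x\}$, and $\Phi_x$ vanishes on $\partial B(x,R)$. Hence $v_t$ defines an element of $W^{1,\infty}(G)$, that is, a Lipschitz function on $\overline G$. It vanishes on $D$ because $R\le\rho(x)$.

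The function $u$ is absolutely continuous on almost every ray from $x$. With $l=\ell(x,\omega)\wedge R$, polar coordinates give

$$\int_G\nabla u\cdot\nabla v_t=-\frac1{\sigma(S(x))}\int_{S(x)}\big[u(x+l\omega)-u(x+(t\wedge l)\omega)\big]\,\sigma(d\omega).$$

As $t\to0$, this tends to $u(x)-\mathbb E_xu(X_1)$, while the right-hand side of (2.1) tends to $J(x)$.

If $R(x)$ is not a star radius, then $R(x)\le r$. The bound follows from $|X_1-x|\le r$ and (3.3). ∎

### 3.3 Number of steps

Let $r_1\le r_0/4$ be a small constant, depending only on $d,\alpha,K,r_0$. It will be fixed by Lemmas 3.3 and 3.4. Define

$$\mathcal E=\{x\in\overline G:\ \rho(x)\le\epsilon\ \text{ or }\ R(x)\ge\min\{\rho(x),r_1\}\}.$$

By (3.1),

$$\delta(x)\le\max\{r,s(x)\}\le R(x)<r_1\qquad\text{for }x\notin\mathcal E.\tag{3.5}$$

We treat in turn the steps of radius at least $r_1$, the time needed to reach $\mathcal E$, and absorption near $D$.

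**Lemma 3.2** (Long steps). *If $R(x)\ge r_1$, then $\bar J(x)\ge cr_1^2$. Moreover, for every integer $k_0$,*

$$\mathbb E_x\sum_{k<\varkappa\wedge k_0}\bar J(X_k)\le C+Cr^{\gamma_0}\,\mathbb E_x(\varkappa\wedge k_0).\tag{3.6}$$

*Proof.* If $R(x)\ge r_1$, then $A$ contains a sector congruent to $\{t\omega:\omega\in U,\ 0<t<r_1/2\}$ with vertex $x$. This is clear if $\delta(x)\ge r_1/2$; otherwise use the chart at a nearest boundary point. On this sector $\Phi_x\ge cr_1^{2-d}$, which proves the first claim.

For (3.6), apply Theorem 3.1 to the function $w$ of Lemma 2.2 and sum over $k<\varkappa\wedge k_0$. ∎

**Lemma 3.3** (Escape from the reflecting boundary). *If $r_1$ is small enough, the mean time to reach $\mathcal E$ from any point is at most $C\log^p(2/\mu)$.*

*Proof.* Put $j=16K^2+1$, $m=Kj$ and $c_1=1/(4(m+2))$. Let $\mathcal E'=\mathcal E\cup\{R\ge c_1\mu\}$.

*Step 1: the mean time to reach $\mathcal E'$ is at most $C$.* If $h\le r$, then $\mathcal E'=\overline G$ by (3.5). So let $\mu=h>r$ and $X_0\notin\mathcal E'$. Use the chart at a boundary point nearest to $X_0$.

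With probability at least $\sigma(U)^m$, all directions drawn in the first $m$ steps are upward. We show that on this event one of $X_1,\dots,X_m$ lies in $\mathcal E'$. The Markov property then gives the claim.

Suppose that none does. Then all these steps are shorter than $c_1h$, and the balls $B(X_i,c_1h)$, $i\le m$, lie in $B(0,h/4)$. No step is blocked. The regular points $\xi\in B(0,h)$ define at most $K$ different affine functions $\lambda(y)=(\xi-y)\cdot n(\xi)$.

Fix $i\le m$ and put $t=\max\{r,s(X_i)\}\in(0,c_1h)$. By the definition of $s$, one of these finitely many functions satisfies $-t\le\lambda(X_i)\le0$.

Let $i+j\le m$. The step from $X_i$ has length at least $t$, and afterwards $H\ge t/2$. By (2.3) and $R\ge\delta$, each later step has length at least $t/(4K)$. So the $j$ steps from $X_i$ have total length greater than $4Kt$. By (2.4), $\lambda$ is positive at $X_{i+j}$ and at all later points.

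Taking $i=0,j,\dots,Kj$ therefore produces $K+1$ different functions $\lambda$, a contradiction.

*Step 2: one climb.* Let $x\in\mathcal E'\setminus\mathcal E$. Write $R=R(x)$ and $L=L(x):=\log(1/R)$. Then $h\le R/c_1$, and $L>\log(1/r_1)$ is large.

In the chart at a boundary point nearest to $x$ we have $|x|\le R$. By (2.2), $|\nabla f|\le CR^\alpha\le1/(2L)$ on $\{|y'|\le2R\}$. Call the step a *climb* if $\omega_d\ge1/L$. A climb has probability at least $1/2-C/L$. If $x\in G$, its probability is at most $1/2$.

During a climb $H$ grows at rate at least $1/(2L)$. Hence the step is not blocked, and $\delta(X_1)\ge R/(4KL)$.

Either $s(X_1)>R^\beta$, or $s(X_1)+h\le CR^\beta$. In the second case Lemma 2.1 and $1-\alpha\beta=\beta$ give $s(X_1)\ge cR^\beta/L$. In both cases (3.5) shows, for small $r_1$, that after a climb either $X_1\in\mathcal E$, or

$$X_1\in G\cap(\mathcal E'\setminus\mathcal E),\qquad L(X_1)\le\beta L+2\log L\le L-1.\tag{3.7}$$

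*Step 3: runs of climbs.* Consider the decreasing function $F(L)=L^{-p}(1+L^{-1/2})$. Since $\beta^{-p}=2$,

$$\Big(\frac12-\frac CL\Big)F(\beta L+2\log L)=L^{-p}\Big(1+\beta^{-1/2}L^{-1/2}+O\Big(\frac{\log L}L\Big)\Big).$$

As $\beta<1$, this is at least $F(L)$ when $r_1$ is small. We may also assume that $F(\beta L+2\log L)\le1$.

By (3.7) and induction on $\lceil L(x)\rceil$, the probability of reaching $\mathcal E$ from $x$ by climbs alone is at least

$$F(L(x))\ge\log^{-p}\frac1{c_1\mu}\ge c\log^{-p}\frac2\mu .$$

Now split the path into trials. A trial waits until $\mathcal E'$ is reached. It then continues until $\mathcal E$ is entered or a step that is not a climb has been made.

After one climb the walk is inside $G$, so this second part has mean length at most $3$. Thus, conditionally on the past, a trial has mean length at most $C$ and ends in $\mathcal E$ with probability at least $c\log^{-p}(2/\mu)$. The lemma follows. ∎

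**Lemma 3.4** (Absorption). *If $r_1$ is small enough and $\epsilon<R(x)=\rho(x)<r_1$, then $P_x(\varkappa\le C\log(1/\epsilon))\ge c$.*

*Proof.* Put $t=\rho(x)$. Apply Assumption 2.2 at a point of $D$ nearest to $x$, and use the chart at the resulting point $z^*$. Then

$$|x|\le2t,\qquad\partial G\cap B(0,t/K)\subset D,\qquad\delta(y)\le R(y)\le|y|.$$

We take $r_1\le r_0/(512K)$, so that all points below lie in $B(0,r_0/4)$. Let $\eta\le1/(4K)$ be a constant to be chosen in Step 3.

In Steps 1 and 2 we restrict at most $C$ consecutive directions, each to a set of probability at least $c$. If the walk stops during these steps, there is nothing more to prove.

*Step 1: entering a cone.* Take upward directions until $y_d\ge4K|y'|$. Initially $x_d-4K|x'|\ge-10Kt$, so by (2.4) a path of length $30Kt$ suffices.

The first step has length $t$, and each later one has length at least $t/(4K)$. Hence at most $C$ steps are needed. The last step at most doubles the distance to the origin, so the point $y$ that is reached has $|y|\le64Kt$.

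*Step 2: approaching $z^*$.* We bring the walk to $\{|X|\le\eta t\}$. Suppose $|y|>\eta t$, and put $\mathbf e=y/|y|$ and $\theta=\eta/(1024K^2)$. Then $\theta|y|\le\eta t/(16K)$.

For $\eta t/2\le\lambda\le|y|$ we have $H(\lambda\mathbf e)\ge\lambda/2$, and so $\delta(\lambda\mathbf e)\ge\eta t/(8K)$.

Take directions with $|\omega+\mathbf e|\le\theta$. After length $\lambda$, the polygonal path is within $\theta\lambda$ of $y-\lambda\mathbf e$. While $\lambda\le|y|-\eta t/2$, it therefore stays at distance at least $\eta t/(16K)$ from $\partial G$. Until then no step is blocked and each has at least this length. So $\lambda$ exceeds $|y|-\eta t/2$ within $C$ steps.

The step in which this happens is no longer than the distance from its starting point to the origin. At its end, therefore, $\lambda\le(1+\theta)|y|$, and the new position satisfies $|X|\le\eta t/2+2\theta|y|\le\eta t$.

*Step 3: walk on spheres.* In $B^*=B(0,t/(2K))$ the nearest boundary points belong to $D$. So $R=\rho=\delta$ there, and a step from $y$ is uniform on $\partial B(y,\delta(y))$.

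We use a classical barrier for an exterior cone (cf. [11]). Let $\mathcal C=\{y_d<-2K|y'|\}$. Choose a smooth $\phi\ge1$ on $\mathbb S$ whose spherical Laplacian equals $-1$ outside $\mathcal C$. It is obtained by solving $\Delta_{\mathbb S}\phi=\chi-1$, with $\chi$ supported in $\mathcal C\cap\mathbb S$ and of mean one.

For a small $\nu\in(0,1)$, the function $\Psi(y)=|y|^\nu\phi(y/|y|)$ satisfies $\Delta\Psi\le-\frac12|y|^{\nu-2}$ outside $\mathcal C\cup\{0\}$. Put

$$W(y)=\min\{\Psi(y-z):z\text{ on the graph of }f\}.$$

Then $\delta^\nu\le W\le C\delta^\nu$, and a minimizing $z$ has $|y-z|\le C\delta(y)$. The ball $B(y,\delta(y))$ lies above the graph and hence misses $z+\mathcal C$. By Green's formula in this ball, for $y\in B^*$,

$$\mathbb E_yW(X_1)\le\mathbb E_y\Psi(X_1-z)\le W(y)-c\,\delta(y)^\nu\le qW(y),$$

with a constant $q<1$.

Restart the clock at the point reached in Step 2, and let $\tau$ be the first time the walk stops or leaves $B^*$. Then

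$$\mathbb E[\delta(X_k)^\nu;\,k<\tau]\le Cq^k(\eta t)^\nu.\tag{3.8}$$

Since $\nu<1$, summation gives $\mathbb E\big(\sum_{k<\tau}\delta(X_k)\big)^\nu\le C(\eta t)^\nu$. Leaving $B^*$ requires a path of length at least $t/(4K)$, so it has probability at most $C\eta^\nu$. This constant does not depend on $\eta$, and we choose $\eta$ to make the probability at most $1/4$.

Finally, $\delta(X_k)>\epsilon$ for $k<\tau$. By (3.8), $P(\tau>k)\le Cq^k\epsilon^{-\nu}$, which is at most $1/4$ for $k\ge C\log(1/\epsilon)$. So the walk has stopped by then with probability at least $1/2$. ∎

We now fix $r_1$ and combine the three lemmas.

**Theorem 3.5** (Number of steps). *There is $r_*>0$, depending only on $d,\alpha,K,r_0$, such that for $r\le r_*$ and all $x\in\overline G$,*

$$\mathbb E_x\varkappa\le C\Lambda,\qquad P_x(\varkappa>kC\Lambda)\le2^{-k},\quad k=1,2,\dots,$$

*where $\Lambda$ is defined in (1.2).*

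*Proof.* Let $T=C\log^p(2/\mu)\ge1$ be the bound in Lemma 3.3, and let $m=\lceil C\log(1/\epsilon)\rceil$ be the number of steps in Lemma 3.4. Divide the walk into alternating phases.

- A *waiting phase*, possibly empty, lasts until $\mathcal E$ is reached.
- If the walk has not stopped and now $R\ge r_1$, a *long phase* of one step follows.
- If the walk has not stopped and $R=\rho<r_1$, an *absorption phase* follows. It lasts $m$ steps, or until the walk stops.

Fix $k_0$ and put $M=\mathbb E_x(\varkappa\wedge k_0)$. Let $\varkappa_1$ and $\varkappa_2$ count the long phases and the absorption phases begun before time $\varkappa\wedge k_0$.

Lemma 3.2 gives $\mathbb E_x\varkappa_1\le C+Cr^{\gamma_0}M$. Each absorption phase stops the walk with conditional probability at least $c$, so $\mathbb E_x\varkappa_2\le C$. At most $1+\varkappa_1+\varkappa_2$ waiting phases begin before $\varkappa\wedge k_0$, and each has conditional mean length at most $T$. Hence

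$$M\le T(1+\mathbb E_x\varkappa_1+\mathbb E_x\varkappa_2)+\mathbb E_x\varkappa_1+m\,\mathbb E_x\varkappa_2\le C(T+m)+CTr^{\gamma_0}M.$$

Since $T\le C\log^p(2/r)$, the coefficient of $M$ on the right is at most $1/2$ for $r\le r_*$. Letting $k_0\to\infty$ proves the first bound.

That bound is uniform in $x$. The second follows from it, with a larger $C$, by Markov's inequality and the Markov property. ∎

### 3.4 Global error

We sum the one-step errors over the random number of steps, in the manner of [5, 12].

**Theorem 3.6** (Global error). *Let Assumption 2.3 and (3.4) hold, and let $r\le\min\{\epsilon,r_*\}$. Then for all $x\in\overline G$,*

$$|\mathbb E_xZ-u(x)|\le C_u(\epsilon^\gamma+r^\gamma\Lambda),\qquad\mathbb E_xZ^2\le C_u,$$

*where $C_u$ depends only on $d,\alpha,K,r_0,K_1,\|u\|_{C^\gamma},\|g\|_\infty$ and $\|\psi\|_\infty$.*

*Proof.* Since $\mathbb E_x\varkappa<\infty$, optional stopping gives

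$$\mathbb E_xZ-u(x)=\mathbb E_x[u(\pi)-u(X_\varkappa)]+\mathbb E_x\sum_{k<\varkappa}\mathrm{err}(X_k).$$

The first term is at most $\|u\|_{C^\gamma}\epsilon^\gamma$ in absolute value. The second is bounded by Theorems 3.1 and 3.5.

Put $\Sigma=\sum_{k<\varkappa}\bar J(X_k)$. As $r\le\epsilon$, we have $\Lambda\le C\log^p(2/r)$. So (3.6) gives $\sup_x\mathbb E_x\Sigma\le C$. By the Markov property,

$$\mathbb E_x\Sigma^2\le2\,\mathbb E_x\sum_{k<\varkappa}\bar J(X_k)\,\mathbb E_{X_k}\Sigma\le C.$$

By (3.3), this bounds the second moment of $\sum_{k<\varkappa}J(X_k)$. By (3.4), the martingale sum $\sum_{k<\varkappa}(\zeta_k-J(X_k))$ has second moment at most $K_1\mathbb E_x\Sigma$. Finally, $\varphi(\pi)=u(\pi)$ is bounded. ∎

*Remark.* For a tolerance $\mathrm{tol}$, take $r=\epsilon=\mathrm{tol}^{2/\gamma}$ and average $\lceil\mathrm{tol}^{-2}\rceil$ independent walks. The root mean square error is $O(\mathrm{tol})$, and the mean total number of steps is $O(\mathrm{tol}^{-2}\log^p(1/\mathrm{tol}))$. For $C^{1,1}$ domains and for polytopes this is $O(\mathrm{tol}^{-2}\log(1/\mathrm{tol}))$, the classical order for the Dirichlet problem.

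### 3.5 The case of a concave reflecting boundary

The term $\log(1/\epsilon)$ in (1.2) is the usual cost of the walk on spheres. We now show that the other term is necessary.

**Assumption 3.1** (Concave patch). *There is $z_0\in\partial G$ with $B(z_0,r_0)\cap D=\emptyset$ and the following property. For every $z\in\partial G\cap B(z_0,r_0/2)$ and every $t\in(Kh,r_0/2)$ there is a regular point $y$ with*

$$|y-z|\le t,\qquad(y-z)\cdot n(y)\le-t^{1+\alpha}/K.$$

**Theorem 3.7** (Lower bound). *Let Assumption 3.1 hold. There are $b_1,\mu_*>0$, depending only on $d,\alpha,K,r_0$, such that for $\epsilon<r_0/2$, $\mu\le\mu_*$ and every radius rule,*

$$\mathbb E_x\varkappa\ge c\log^p(1/\mu)\qquad\text{for all }x\in\overline G\cap B(z_0,b_1).$$

*Proof.* Let $B_0=\overline G\cap B(z_0,b)$, where $b$ and $\mu_*$ are small constants. In $B_0$ we have $\rho>r_0/2$, so the walk does not stop there.

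*Step 1: the radius is small.* We claim that

$$R(x)\le C\max\{\mu,\delta(x)^\beta\},\qquad x\in B_0.\tag{3.9}$$

Let $z$ be a boundary point nearest to $x$. Apply Assumption 3.1 with $t=\max\{2K\mu,(2K\delta(x))^\beta\}\ge\delta(x)$. The resulting point $y$ satisfies

$$(y-x)\cdot n(y)\le\delta(x)-t^{1+\alpha}/K<0.$$

So the ray from $x$ through $y$ enters $G$ just after $y$. Hence $G\cap B(z,3t)$ contains points other than $x$ that are not visible from $x$. It also contains visible points, namely those slightly above $x$ in the chart at $z$.

Any two points of $G\cap B(z,3t)$ are joined inside $G\cap B(x,Ct)$ by a path that is linear in the variables $(y',H)$. Removing $x$ does not disconnect an open connected set. Therefore no $R>Ct$ is a star radius, and (3.2) gives (3.9).

*Step 2: one step.* Put $\hat R=\max\{R,\mu\}$ and $L=\log(1/\hat R)$. By (3.9), $L$ is uniformly large on $B_0$ and $R<\rho$ there. Thus $s\le R$ on $B_0$.

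Let $x\in B_0$. We have $\delta(X_1)\le\delta(x)+R(x)\le2R(x)$. By (3.9), whenever $X_1\in B_0$,

$$L(X_1)\ge\beta L(x)-C.\tag{3.10}$$

Also by (3.9),

$$L\ge\log(1/\mu)-C\quad\text{on }\partial G\cap B_0.\tag{3.11}$$

Now let $x\in G\cap B_0$, and use the chart at a nearest boundary point. Lemma 2.1 and (2.3) give $H(x)\le CR\hat R^\alpha$. Moreover, $|\nabla f|\le C\hat R^\alpha$ on $\{|y'|\le2R\}$. Hence

$$H(x+R\omega)\le R(\omega_d+C\hat R^\alpha).$$

The step is blocked whenever this is negative. Therefore

$$P_x(X_1\notin\partial G)\le\tfrac12+Ce^{-\alpha L(x)}.\tag{3.12}$$

*Step 3: a Lyapunov function.* Let $F(L)=L^{-p}(1-L^{-1/2})$, which is positive and decreasing for large $L$. For large $L$,

$$\Big(\frac12+Ce^{-\alpha L}\Big)F(\beta L-C)=L^{-p}\big(1-\beta^{-1/2}L^{-1/2}+O(1/L)\big)\le F(L)-e^{-L}.\tag{3.13}$$

Put $Q(x)=F(L(x))$ on $B_0$ and $Q=0$ elsewhere. Then

$$\mathbb E_xQ(X_1)\le Q(x)-R(x)+C\log^{-p}(1/\mu),\qquad x\in B_0.\tag{3.14}$$

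For $x\in G$, this follows from (3.10)–(3.13) and $R\le e^{-L}$; the event $\{X_1\in\partial G\}$ contributes the last term. For $x\in\partial G$, both $Q(X_1)$ and $R(x)$ are at most $C\log^{-p}(1/\mu)$, by (3.9)–(3.11).

Let $\tau\le\varkappa$ be the exit time from $B_0$. We may assume that $\mathbb E_x\tau<\infty$. If $|x-z_0|<b/2$, the path up to time $\tau$ has length at least $b/2$. Summing (3.14) gives

$$\frac b2\le\mathbb E_x\sum_{k<\tau}R(X_k)\le Q(x)+C\log^{-p}(1/\mu)\,\mathbb E_x\tau.$$

By (3.9), we can choose $b_1<b/2$ and decrease $\mu_*$ so that $Q\le b/4$ on $B(z_0,b_1)$. The theorem follows. ∎

## 4 Examples

In a chart, two boundary points $z$ and $y$, with $y$ regular, satisfy

$$(y-z)\cdot n(y)=\frac{f(z')-f(y')-\nabla f(y')\cdot(z'-y')}{\sqrt{1+|\nabla f(y')|^2}}.\tag{4.1}$$

We use this to verify Assumption 3.1, increasing $K$ and decreasing $r_0$ when necessary. Throughout, $\epsilon$, $r$ and $h$ are small enough for Theorems 3.5 and 3.7 to apply.

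### 4.1 Smooth non-convex boundary

Let $\partial G$ be of class $C^2$, with a negative principal curvature at some $z_0\in N$. In a suitable chart, $\partial_{11}f\le-c$ near the origin. Taking $y'=z'+ct\,e_1$ in (4.1) verifies Assumption 3.1 with $\alpha=1$ and $h=0$. For $r\le\epsilon$ we obtain

$$\sup_x\mathbb E_x\varkappa\asymp\log(1/r).$$

### 4.2 Boundary with a Hölder continuous normal

Let $0<\alpha<1$. Suppose that $\partial G$ is of class $C^{1,\alpha}$ and that a piece of $N$ is the graph of $y'\mapsto f_0(y_1)$, where

$$f_0(t)=\sum_{j\ge1}M^{-j(1+\alpha)}\cos(M^jt)$$

and $M$ is a large integer. This function belongs to $C^{1,\alpha}$.

Given $z_1$ and $k$, choose $y_1$ with $M^k(y_1-z_1)\in[\pi,3\pi)$ and $\sin(M^ky_1)=1$. The $k$-th term of the series contributes at most $(1-\pi)M^{-k(1+\alpha)}$ to the numerator of (4.1).

Estimate the terms with $j<k$ by Taylor's formula, and those with $j>k$ by the bounds on the terms and their derivatives. Together they contribute at most

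$$\Big(\frac{9\pi^2}{2(M^{1-\alpha}-1)}+\frac{2+3\pi}{M^\alpha-1}\Big)M^{-k(1+\alpha)}.$$

For large $M$, the numerator is thus at most $-M^{-k(1+\alpha)}$. Choosing $M^{-k}$ comparable to a small multiple of $t$ verifies Assumption 3.1. For $r\le\epsilon$,

$$\sup_x\mathbb E_x\varkappa\asymp\big(\log(1/r)\big)^{1/\log_2(1+\alpha)}.$$

Hence the exponent in (1.2) is attained for every $\alpha$.

### 4.3 Polytopes and mesh refinement

For a fixed Lipschitz polytope, convex or not, Theorem 3.5 with $h=r_0$ gives $\mathbb E_x\varkappa\le C\log(1/\epsilon)$, however small $r$ is.

Now take shape-regular, quasi-uniform meshes of size $h$ interpolating the surface of Section 4.1, with Dirichlet parts that satisfy Assumption 2.2 uniformly and stay away from $z_0$. Interpolation changes $f$ by $O(h^2)$ and $\nabla f$ by $O(h)$. It therefore changes (4.1) by $O(h^2+ht)$, and Assumption 3.1 persists for $t>Kh$ when $K$ is large. Consequently,

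$$c\log\frac1{\max\{r,h\}}\le\sup_x\mathbb E_x\varkappa\le C\Big(\log\frac1\epsilon+\log\frac1{\max\{r,h\}}\Big),$$

with constants independent of the mesh. For fixed $\epsilon$, refining the mesh lengthens the walks by a logarithmic factor until $h$ reaches $r$. Further refinement does not change the order of the cost.
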